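# Highly connected non-semigroup graphs, and the number of semigroup graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knauer and Puig i Surroca constructed non-monoid graphs of arbitrarily high connectivity and asked whether every graph is a semigroup graph. We show that for every sufficiently large $k$ there is a $k$-connected non-semigroup graph on $k+3$ vertices, which is the smallest possible order. We also prove that the number of semigroup graphs on $n$ vertices is $2^{n^2/4+o(n^2)}$, so almost no graph is a semigroup graph. Finally, we answer another of their questions with an outerplanar non-monoid graph.

## 1. Introduction

All graphs and semigroups are finite. For a semigroup $S$ and $C\subseteq S$, the digraph $\mathrm{Cay}(S,C)$ has vertex set $S$ and arcs $(s,sc)$ for $s\in S$, $c\in C$. It is called a *semigroup digraph*. Its underlying simple undirected graph $\underline{\mathrm{Cay}}(S,C)$ is a *semigroup graph*. If $S$ is a monoid, we speak of *monoid digraphs* and *monoid graphs*.

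### Previous results

Knauer and Puig i Surroca [6] proved the following.

* For every $k$ there is a $k$-connected non-monoid graph (Theorem 4.12). It is obtained by joining a Ramanujan graph to a large clique by $k$ edges.
* Forests are monoid graphs, whereas the disjoint unions $K_4\cup C_\ell$ with $\ell>1$ coprime to $6$ are not (Corollary 4.4 and Proposition 4.7). These examples have treewidth $3$.

They asked whether every graph is a semigroup graph (Question 6.3). They also asked whether outerplanar graphs, and more generally graphs of treewidth $2$, are monoid graphs (Question 6.2). The questions on semigroup graphs and on treewidth $2$ are restated as open in [7]. Other work [4, 9, 10] treats particular families. To my knowledge, no non-semigroup graph was previously known.

### New results

**Theorem 1.** *Let $H$ be a disjoint union of at least two cycles whose lengths are primes, are at least $13$, and pairwise differ by at least $8$. Then the complement of $H$ is not a semigroup graph.*

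*Consequently, for every sufficiently large $k$ there is a $k$-regular, $k$-connected non-semigroup graph on $k+3$ vertices. On the other hand, every $k$-connected graph on at most $k+2$ vertices is a monoid graph.*

For example, the complement of $C_{13}\cup C_{23}$ is not a semigroup graph. Theorem 1 answers Question 6.3. It extends Theorem 4.12 of [6] from monoids to semigroups, with the optimal number of vertices.

**Theorem 2.** *The numbers of monoid graphs, semigroup graphs, monoid digraphs and semigroup digraphs on the vertex set $[n]=\{1,\dots,n\}$ are each $2^{n^2/4+o(n^2)}$.*

Thus a uniformly random graph is a semigroup graph with probability $2^{-n^2/4+o(n^2)}$. There are at least $2^{n^2/3-O(n)}$ three-colourable graphs on $[n]$, so almost all of those are non-semigroup graphs too.

**Theorem 3.** *Let $A$ be a graph with a universal vertex, whose vertices of degree at least $3$ induce a subgraph with more edges than vertices. For every odd $\ell\ge5$, the disjoint union $A\cup C_\ell$ is not a monoid graph.*

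Take $\ell=5$, and let $A$ be a five-vertex path together with a universal vertex. This gives an outerplanar non-monoid graph on $11$ vertices. Hence the least treewidth of a non-monoid graph is exactly $2$. Like the treewidth-$3$ examples in [6], this graph is disconnected. We do not settle the part of Question 6.2 that concerns $2$-trees.

The three proofs are independent. We repeatedly use the observation, found in [6], that left multiplication $\lambda_s\colon t\mapsto st$ preserves arcs. It therefore maps adjacent vertices of $\underline{\mathrm{Cay}}(S,C)$ to adjacent or equal vertices.

## 2. Proof of Theorem 1

Suppose that the complement $G$ of $H$ equals $\underline{\mathrm{Cay}}(S,C)$. In Sections 2.1–2.4, **neighbours, paths, components and closed neighbourhoods $N[v]$ always refer to $H$**. Note that $H$ has no triangles or $4$-cycles.

Put $M(s)=S\setminus sS$ and $d(s)=|M(s)|$. Since $\lambda_{st}=\lambda_s\lambda_t$,
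$$\max\{d(s),d(t)\}\le d(st)\le d(s)+d(t).\tag{1}$$
Write $sS^1=sS\cup\{s\}$, and write $s\succeq t$ if $t\in sS^1$. This is a preorder, and left multiplications preserve it. Call a component of $H[sS]$ *long* if it has at least three vertices.

### 2.1. Images of left multiplications

**Lemma 4.**

(a) *Two vertices that are not neighbours are comparable under $\succeq$.*

(b) *If $sa$ and $sb$ are neighbours, then so are $a$ and $b$.*

(c) *Every vertex of a long component of $H[sS]$ has exactly one preimage under $\lambda_s$.*

(d) *If $d(s)>0$, then $H[sS]$ has an isolated vertex.*

(e) *For every nonempty $X\subseteq S$ there are $x\in X$ and a neighbour $x'$ of $x$ such that $X\setminus xS\subseteq\{x,x'\}$.*

*Proof.* Part (a) holds because every edge of $G$ comes from an arc. Part (b) is the observation at the end of Section 1.

(c) Let $a,b,c$ be a path in $H[sS]$. By (b), each preimage of $b$ is a neighbour of all preimages of $a$ and $c$. As $H$ is $2$-regular, $a$ and $c$ have one preimage each. As there is no $4$-cycle, so does $b$. Every vertex of a long component lies on such a path.

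(d) Suppose there is no isolated vertex, and let $m$ be the number of two-vertex components. The preimage of such a component spans a complete bipartite subgraph of $H$, so it has at most three vertices. With (c), this gives $d(s)\le m$.

Orient the cycles of $H$. Each two-vertex component is followed by a vertex of $M(s)$, and these $m$ vertices are distinct. So they exhaust $M(s)$, and $M(s)$ is closed under moving three steps backwards. The cycle lengths are coprime to $3$, so $M(s)$ is a union of cycles. Hence $m=0$ and $d(s)=0$.

(e) Choose $x\in X$ maximizing $|X\cap xS^1|$. No element of $X$ is strictly above $x$. By (a), every element of $X\setminus xS^1$ is therefore a neighbour of $x$.

Suppose that both neighbours $y,z$ of $x$ lie in $X\setminus xS^1$. By (a) we may assume $y\succeq z$. Any $t\in xS^1\setminus\{x\}$ is above neither $y$ nor $z$, and is not a neighbour of both. So $t$ is below one of them, and $y\succeq t$. Thus $yS^1$ contains $xS^1\setminus\{x\}$ as well as $y$ and $z$, contradicting the choice of $x$. ∎

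By (b) and (c), $\lambda_s^{-1}$ embeds each long component of $H[sS]$ as a subgraph of $H$, which we call its *pullback*. Distinct long components have disjoint pullbacks. The cycles of $H$ have distinct lengths, so a cycle contained in $sS$ pulls back to itself.

### 2.2. Bijective left multiplications

Let $U=\{u\in S:d(u)=0\}$. By (1), $st\in U$ if and only if $s,t\in U$.

**Lemma 5.** *The set $U$ is a group of order $1$ or $2$, contained in one cycle $Z$ of $H$. Its identity $e$ satisfies $\lambda_e=\mathrm{id}$. If $U=\{e,g\}$ has order $2$, then $\lambda_g$ is an automorphism of $H$ that acts on $Z$ as a reflection. Moreover,*
$$\text{if $st$ is a neighbour of $s$, then } t\in N[e].\tag{2}$$

*Proof.* Suppose first that $U\ne S$ is a possibly empty union of cycles. Apply Lemma 4(e) to $S\setminus U$. Then $d(x)>0$ and $U\subseteq M(x)\subseteq U\cup\{x,x'\}$. So $H[xS]$ has no isolated vertex, contrary to Lemma 4(d). In particular, $U\neq\emptyset$.

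By Lemma 4(b), $\Gamma=\{\lambda_u:u\in U\}$ is a group of automorphisms of $H$. It preserves every cycle. It acts freely on $U$, because $uv=v$ with $v\in U$ implies $\lambda_u\lambda_v=\lambda_v$.

If $U=S$, then $|\Gamma|$ divides two distinct primes, so $st=t$ for all $s,t$. An element of $C$ would then be isolated in $H$. Hence $C=\emptyset$ and $G$ has no edges, which is false.

Thus some cycle $Z$ contains neighbours $u\in U$ and $z\notin U$. By freeness, $\Gamma$ acts faithfully on $Z$. It contains no nontrivial rotation of $Z$, because such a rotation is transitive on $Z$, whereas $U$ is invariant. So $\Gamma$ is trivial or is generated by an involution that reflects $Z$.

Let $W=\{v\in U:\lambda_v=\lambda_u\}$. Since $\lambda_{\gamma(v)}=\gamma\lambda_v$ for $\gamma\in\Gamma$, we have $U=\Gamma W$. No arc enters $U$ from outside. Hence $t\notin U$ is adjacent in $G$ to $v\in U$ exactly when $t\in vC$. It follows that all members of $W$ have the same neighbours outside $U$. In particular they are all neighbours of $z$, so $|W|\le2$ and $|U|\le4$.

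Suppose $W=\{u,u'\}$ with $u'\ne u$. As there is no $4$-cycle, the other neighbours of $u$ and $u'$ lie in $U$. So $U$ consists of the four vertices at distance $1$ or $2$ from $z$, and $\Gamma$ contains a reflection $\sigma$. This reflection preserves $U$, so it fixes $z$ and maps $u$ to $u'$. But then $\lambda_{u'}=\sigma\lambda_u\ne\lambda_u$, a contradiction.

Therefore $U=\Gamma u\subseteq Z$, and $v\mapsto\lambda_v$ is an isomorphism $U\to\Gamma$.

Finally, let $t\notin N[e]$. Then $t=ec$ or $e=tc$ for some $c\in C$. In the first case $t=c$. In the second, $t,c\in U$, and again $t=c$ because $|U|\le2$. So $t\in C$, which gives (2). ∎

Let $p=|Z|$. We rule out the two possible orders of $U$ in turn.

### 2.3. The case $U=\{e\}$

Apply Lemma 4(e) to $S\setminus\{e\}$. This gives $x\neq e$ with $M(x)\subseteq\{e,x,x'\}$. By Lemma 4(d), $H[xS]$ has an isolated vertex. Its two neighbours lie in $M(x)$, and they cannot be $x$ and $x'$. We may therefore label $Z$ cyclically as $(v_i)_{i\in\mathbb Z_p}$ so that $v_0=e$, the isolated vertex is $v_1$, and
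$$w:=v_2\in M(x)\cap\{x,x'\}.$$

Put $B=\{v_0,v_1,v_2,v_3\}$. We claim that $M(w)\subseteq B$. This is clear if $w=x$. If $w=x'$, then
$$xS^1=S\setminus\{e,w\}.\tag{3}$$
In that case no vertex outside $B$ is above $w$, and Lemma 4(a) gives the claim.

By Lemma 4(c), each vertex outside $B$ has exactly one preimage under $\lambda_w$. So exactly four elements are mapped by $\lambda_w$ into $B$.

By Lemma 4(d), $v_1$ or $v_2$ is an isolated vertex of $H[wS]$. If $v_1$ is, then these four elements are all mapped to the neighbours $v_1,v_3$ of $w$, contradicting (2). So $v_2=w$ is isolated. Hence
$$M(w)=\{v_0,v_1,v_3\},$$
the fibre $B'=\lambda_w^{-1}(w)$ has four elements, and all other nonempty fibres of $\lambda_w$ are singletons. Since $w\in wS$ but $w\notin xS$, we have $w=x'$. Thus (3) holds and $x\in\{v_1,v_3\}$.

Let $t$ satisfy $d(t)\le3$. Then $tS$ meets $B'$, so $wt\succeq w$. As $wt\ne e$, (3) forces $wt=w$. Thus $\lambda_w\lambda_t=\lambda_w$. This means that $\lambda_t$ maps $B'$ into itself and fixes every element outside $B'$.

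Taking $t=w$ gives $w\in B'$ and $M(w)\subseteq B'$. Hence $B'=B$.

Taking $t=x$ gives $xv_4=v_4$, so $x\ne v_3$ by (2). Thus $x=v_1\in xS$ and $M(x)=\{v_0,v_2\}$. Now $xw\in B\cap xS=\{v_1,v_3\}$. Since $w$ and $v_4$ are not neighbours, Lemma 4(b) excludes $xw=v_3$. Therefore $xw=x$, and
$$2=d(x)=d(xw)\ge d(w)=3,$$
a contradiction.

### 2.4. The case $U=\{e,g\}$

Let $\sigma=\lambda_g$. On the odd cycle $Z$, this reflection fixes one vertex $o$ and reverses one edge $\{b,b'\}$. Associativity gives:
$$\text{if $\sigma s=s$, then $\sigma$ fixes $sS$ pointwise, so } sS\cap Z\subseteq\{o\}.\tag{4}$$

**Claim A.** *If $|xS\cap Z|\ge2$ and $xe$ lies in a long component of $H[xS]$, then $\lambda_x$ commutes with $\sigma$.*

*Proof.* Put $y=xe$, so that $\lambda_y=\lambda_x$. By Lemma 4(c), $e$ is the only solution $t$ of $yt=y$. In particular, $ytt'=y$ forces $t\in U$. So the equivalence class of $y$ under $\succeq$ is $\{y,yg\}$, and it has two elements.

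The class of $\sigma y$ is the image of this class under $\sigma$. If the two classes were incomparable, they would span a $4$-cycle by Lemma 4(a). Hence they are comparable. As $\sigma$ is an order-preserving involution, they are equal. By (4), $\sigma y\ne y$. So $gy=yg$, which proves the claim. ∎

**Claim B.** *Let $X\subseteq S\setminus U$ be $\sigma$-invariant with $|X\cap Z|\ge p-6$, and let $x,x'$ be given by Lemma 4(e). Then $o\in xS$. Moreover, $X\cap Z\subseteq xS$ or $\{x,x'\}=\{b,b'\}$.*

*Proof.* The set $xS$ contains at least $p-8\ge5$ vertices of $Z$, so it contains some $t\in Z\setminus N[o]$. By (4), $t\notin oS^1$. Hence $t\succeq o$ and $o\in xS$.

Suppose that $E=(X\cap Z)\setminus xS$ is nonempty. Then $x,x'\in Z$, and it suffices to show $\sigma x=x'$. Otherwise $\sigma x\in X\setminus\{x'\}\subseteq xS^1$, so $xS$ and $E$ are $\sigma$-invariant. But $E$ is a nonempty subset of $\{x,x'\}$ that avoids $o$. So $\sigma$ exchanges $x$ and $x'$ after all. ∎

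First apply Claim B to $X=S\setminus U$, and consider an isolated vertex of $H[xS]$. Its neighbours lie in $U\cup\{x,x'\}$, and at least one lies in $U$. So either its neighbours are $e$ and $g$, in which case it is $o$, or one neighbour is in $U$ and the other is in $\{b,b'\}\setminus U$. It follows that $Z\setminus U$ consists of two $\sigma$-invariant paths, one of which

* is the single vertex $o$, or
* contains $b,b'$ and has at most four vertices.

Let $Q$ be the other path. Then $|Q|\ge p-6\ge7$. Now apply Lemma 4(e) and Claim B afresh, to
$$X=Q\cup(S\setminus Z).$$
From here on, $x,x'$ denote the vertices obtained for this $X$.

**Subcase 1: $Q\subseteq xS$.** Each cycle of $H$ contains a component of $H[xS]$ that omits at most six of its vertices. For $Z$ this is $Q$, and for any other cycle $Z'$ it is $Z'\cap xS$.

Each of these components pulls back into its own cycle. To see this, treat the cycles in decreasing order of length. The component is too large for any shorter cycle, because lengths differ by at least $8$. It also has at least seven vertices, whereas earlier pullbacks leave at most six vertices unused in each longer cycle.

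If $x\notin Z$, the neighbour of $x$ other than $x'$ lies in $xS$, and its preimage lies outside $Z$. This contradicts (2). Hence $x\in Q$, and $x$ has a neighbour $v$ that is an interior vertex of $Q$.

Let $Q'\subseteq Z$ be the pullback of $Q$. The preimage of $v$ is an interior vertex of $Q'$, and by (2) it lies in $N[e]$. Therefore $e\in Q'$.

By Claim A, $\lambda_x$ commutes with $\sigma$, so $Q'$ is $\sigma$-invariant. An invariant path in $Z$ with fewer than $p$ vertices is determined by its number of vertices: it is centred at $o$ if that number is odd, and at $\{b,b'\}$ if it is even. Thus $Q'=Q$, contradicting $e\notin Q$.

**Subcase 2: $Q\not\subseteq xS$.** Now $\{x,x'\}=\{b,b'\}$. So $Q$ contains $b,b'$, and the other path of $Z\setminus U$ is $\{o\}$. Label $Z$ cyclically so that
$$o=v_0,\qquad e=v_1,\qquad \sigma v_i=v_{-i},\qquad \{b,b'\}=\{v_m,v_{-m}\},$$
where $m=(p-1)/2$.

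By Claim B, $U\subseteq M(x)\subseteq U\cup\{b,b'\}$. So every component of $H[xS]$ other than $\{o\}$ is long. By (4), $d(o)\ge p-1\ge12$. Since $d(xe)=d(x)\le4$, we have $xe\ne o$, and Claim A applies. Thus $M(x)$ is $\sigma$-invariant, and it equals $U\cup\{b,b'\}$.

The cycles other than $Z$ are their own pullbacks. The path $v_2\dots v_{m-1}$ and its mirror image therefore pull back to two disjoint paths in $Z$. These have $m-2$ vertices each, they are exchanged by $\sigma$, and one contains $e$. Being disjoint and exchanged by $\sigma$, they avoid $o$. So they are $v_1\dots v_{m-2}$ and its mirror image.

Hence $x=v_{\pm m}$ lies in no pullback, which means $x^2=o$. By (1),
$$12\le d(o)\le2d(x)=8,$$
a contradiction. This proves that $G$ is not a semigroup graph.

### 2.5. Order and connectivity

If $H$ has $n$ vertices, then $G$ is $(n-3)$-regular. It is also $(n-3)$-connected, since a disconnected induced subgraph of $G$ on at least four vertices would give a $K_{1,3}$ or a $K_{2,2}$ in $H$.

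A suitable $H$ exists for every large $n$. By Vinogradov's three primes theorem [11], there is $c>0$ such that every large odd $N$ has at least $cN^2/\log^3N$ representations as an ordered sum of three primes. Only $O(N)$ of these have a summand below $23$ or two summands differing by less than $8$. For odd $n$, take $N=n$. For even $n$, take $N=n-13$ and add a $13$-cycle.

Conversely, the complement of a $k$-connected graph on at most $k+2$ vertices consists of a matching, say with $m$ edges, and isolated vertices. Such a graph is obtained by adding universal vertices to $\underline{\mathrm{Cay}}(\mathbb Z_{2m},\mathbb Z_{2m}\setminus\{0,m\})$, or to $K_1$ if $m=0$. Adding a universal vertex preserves being a monoid graph: adjoin a zero and put it in $C$ [6, Proposition 4.2]. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

It suffices to bound the number of monoid graphs from below and the number of semigroup digraphs from above.

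### 3.1. The lower bound

We use $3$-nilpotent semigroups, as in the enumeration of semigroups by Kleitman, Rothschild and Spencer [8]. Take the elements $1$, $0$, $a_i$ for $1\le i\le\lceil (n-2)/2\rceil$, and $b_j$ for $1\le j\le\lfloor (n-2)/2\rfloor$. Choose any bipartite graph between the $a_i$ and the $b_j$.

Let $1$ be the identity. Put $a_ia_j=b_j$ whenever $\{a_i,b_j\}$ is an edge, and let all other products of non-identity elements be $0$. Every product of three non-identity elements is $0$ under either bracketing, so this is a monoid.

With $C$ the set of all $a_i$, the edges between the $a_i$ and the $b_j$ are exactly the chosen ones. This gives $2^{\lfloor (n-2)^2/4\rfloor}$ distinct monoid graphs.

### 3.2. Three lemmas

The upper bound works as follows. Once boundedly many left multiplications are recorded, the digraph is determined by the out-neighbourhoods of certain $r$ vertices. These cost $rn$ bits to describe. We show that about $r^2$ of these bits can be saved, which leaves $r(n-r)\le n^2/4$.

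For $P\subseteq S$, let $\Lambda_P$ be the digraph on $S$ with arcs $t\to pt$ for $p\in P$. A strong component is *initial* if no arc enters it from outside. An element $x$ *spoils* an initial component $L$ if $xt\in L$ for some $t\notin L$.

**Lemma 6.** *For every $\varepsilon>0$ and every semigroup $S$ of order $n$, there is $P\subseteq S$ with $|P|\le4/\varepsilon$ such that each $x\in S$ spoils at most $\varepsilon n$ initial components of $\Lambda_P$.*

*Proof.* Let $\Psi(P)$ be the number of strong components of $\Lambda_P$ plus the number of initial ones. Then $\Psi(\emptyset)=2n$.

Suppose $x$ spoils $m$ components, and add $x$ to $P$. Say $m_1$ of them become part of larger strong components. Then the number of strong components drops by at least $m_1/2$. The other $m-m_1$ remain strong components but cease to be initial. Every new initial component contains an old one, so the number of initial components drops by at least $m-m_1$. Thus $\Psi$ drops by at least $m/2$.

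Start from $\emptyset$ and repeatedly add an element that spoils more than $\varepsilon n$ components. The process stops within $4/\varepsilon$ steps. ∎

For $t\ge1$, let $\Sigma_t$ be the set of self-maps of $\{0,1,\dots,t\}$ that fix $0$. Call $A\subseteq\Sigma_t$ *tame* if the function $(a,b)\mapsto a\circ b$ on $A\times A$ depends only on $a$, or depends only on $b$. Otherwise call $A$ *wild*. A wild set has at least two elements.

**Lemma 7.** *If $A\subseteq\Sigma_t$ is tame and $D\subseteq[t]$, then there are at most $2^{t-1}$ distinct sets $a(D)\setminus\{0\}$ with $a\in A$.*

*Proof.* This is clear if some point of $[t]$ lies in the image of no member of $A$. So assume that the images cover $\{0,\dots,t\}$. If $a\circ b$ depends only on $b$, then all members of $A$ agree everywhere, and $|A|=1$.

Suppose $a\circ b$ depends only on $a$. Define $i\sim j$ if $a(i)=a(j)$ for all $a\in A$. Each $b\in A$ is constant on equivalence classes, and $b(i)\sim b'(i)$ for all $b,b'\in A$. Hence all members of $A$ induce the same map $\pi$ on classes. By the covering assumption $\pi$ is surjective, so it is bijective. It fixes the class of $0$.

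A member of $A$ is now determined by one element of $\pi(Y)$ for each class $Y\not\ni0$. Therefore $|A|\le\prod_{Y\not\ni0}|Y|\le2^{t-1}$, using $|Y|\le 2^{|Y|-1}$. ∎

Let $\mathcal F$ be a family of functions on a set $I$, and let $A$ be a set of symbols. The functions may also take values outside $A$. A set $E\subseteq I$ is *$A$-shattered* by $\mathcal F$ if every map $E\to A$ is the restriction of a member of $\mathcal F$. Let $h$ be the binary entropy function. Recall that for $\alpha\le1/2$, a set of size at most $N$ has at most $2^{h(\alpha)N}$ subsets of size at most $\alpha N$.

The next lemma is of a known type; see Kerr and Li [5] and Gao, Ma, Rong and Tran [3]. The proof adapts the disambiguation argument of Alon, Hanneke, Holzman and Moran [1].

**Lemma 8.** *Let $|I|\le N$ and $|A|=k\ge2$. Let $0<\delta\le1/2$ and $kh(\delta)\le\eta\le1/2$. Suppose that every set $A$-shattered by $\mathcal F$ has size less than $\delta N$. Then there is a set $\Phi$ of at most $2^{h(\eta)N}$ maps $I\to A$ such that each $F\in\mathcal F$ differs at every coordinate from some $\varphi\in\Phi$.*

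*Proof.* For $\mathcal G\subseteq\mathcal F$, let $w(\mathcal G)=\sum_E(k-1)^{-|E|}$, where $E$ ranges over the sets $A$-shattered by $\mathcal G$. If $\mathcal G\ne\emptyset$, then $1\le w(\mathcal G)\le2^{h(\delta)N}$.

For $i\in I$ and $a\in A$, put $\mathcal G_{i,a}=\{F\in\mathcal G:F(i)=a\}$. A set $E$ shattered by some $\mathcal G_{i,a}$ avoids $i$ and is shattered by $\mathcal G$. If $E$ is shattered by all $k$ of these families, then $\mathcal G$ also shatters $E\cup\{i\}$. Comparing contributions gives
$$\sum_{a\in A}w(\mathcal G_{i,a})\le(k-1)\,w(\mathcal G).$$
So for each pair $(\mathcal G,i)$ we may fix a symbol $a=a(\mathcal G,i)$ with $w(\mathcal G_{i,a})\le(1-1/k)w(\mathcal G)$.

Given $F\in\mathcal F$, start with $\mathcal G=\mathcal F$ and scan $I$ in a fixed order. At coordinate $i$, let $a=a(\mathcal G,i)$.

* If $F(i)\ne a$, put $\varphi(i)=a$ and leave $\mathcal G$ unchanged.
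* If $F(i)=a$, call $i$ a *hit*. Let $\varphi(i)$ be the first symbol of $A\setminus\{a\}$ in a fixed order, and replace $\mathcal G$ by $\mathcal G_{i,a}$.

Then $\varphi$ differs from $F$ everywhere, and $\varphi$ is determined by the set of hits. Since $F$ stays in $\mathcal G$, the number $m$ of hits satisfies $1\le(1-1/k)^m2^{h(\delta)N}$. Hence $m\le\eta N$, and the bound on $|\Phi|$ follows. ∎

### 3.3. The upper bound

Fix a positive integer $K$ and put $\kappa=(K+1)^K=|\Sigma_K|$. Fix $0<\delta<1/2$ with $\eta:=\kappa h(\delta)\le1/2$. Put $\gamma=\delta^{16}$, and fix $0<\varepsilon<\gamma/(4\kappa^4)$. Let $n$ be large.

Given a semigroup $S$ on $[n]$ and $C\subseteq S$, choose $P$ as in Lemma 6. The *record* consists of $C$, $P$ and the maps $\lambda_p$ for $p\in P$. There are $2^{O_\varepsilon(n\log n)}$ records. Fix one. Call a semigroup on $[n]$ *admissible* if it has the recorded maps $\lambda_p$ and $P$ satisfies the conclusion of Lemma 6 for it.

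The record determines the initial components $L_1,\dots,L_r$ of $\Lambda_P$. Let $R$ be the set of their least elements. Every vertex is reachable from $R$ in $\Lambda_P$, and $(ps)C=\lambda_p(sC)$. Hence **the record and the sets $xC$ for $x\in R$ determine $\mathrm{Cay}(S,C)$.**

Let $J=\{j:|L_j|\le K\}$, so that $|J|\ge r-n/K$. For $j\in J$, put $t_j=|L_j|$ and identify $L_j$ with $[t_j]$ in increasing order. For $s$ in an admissible semigroup, define $F(s,j)\in\Sigma_{t_j}$ as follows. It sends $c\in L_j$ to $sc$ if $sc\in L_j$, and to $0$ otherwise. If $x$ does not spoil $L_j$, then
$$F(xy,j)=F(x,j)\circ F(y,j)\quad\text{for all }y\in S,\tag{5}$$
and
$$xC\cap L_j=F(x,j)(C\cap L_j)\setminus\{0\}.\tag{6}$$
Let $\mathcal F$ be the family of functions $(x,j)\mapsto F(x,j)$ on $R\times J$ that arise from admissible semigroups.

**Lemma 9.** *If $t\le K$ and $A\subseteq\Sigma_t$ is wild, then every set $A$-shattered by $\mathcal F$ has size less than $\delta n^2$.*

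*Proof.* Suppose that $E\subseteq R\times J$ is $A$-shattered and $|E|\ge\delta n^2$. View $E$ as a bipartite graph between two copies of $[n]$, called rows and columns.

We first use dependent random choice (see [2]). Pick $m=\lfloor\log n/(4\log(1/\delta))\rfloor$ columns independently and uniformly. Let $X_0\subseteq R$ be their common neighbourhood. By convexity,
$$\mathbb E|X_0|\ge n\delta^m\ge n^{3/4}.$$
Call a quadruple of rows, with repetitions allowed, *bad* if it has fewer than $\gamma n$ common neighbours. The expected number of bad quadruples in $X_0$ is at most $n^4\gamma^m\le\delta^{-16}$. Take a suitable outcome and delete one row from each bad quadruple. This leaves a set of at least $n^{3/4}-\delta^{-16}$ rows with no bad quadruple. Split it into disjoint sets $X_1,X_2$ with $|X_1||X_2|>n$.

Now choose $f\colon E\to A$ uniformly at random. Let $(x,y)\ne(x',y')$ be pairs in $X_1\times X_2$, and let $j$ be a common neighbour of $x,y,x',y'$. Consider the event
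$$f(x,j)\circ f(y,j)\ne f(x',j)\circ f(y',j).\tag{7}$$
This event is possible because $A$ is wild. If $x\ne x'$, use $a,a',b\in A$ with $a\circ b\ne a'\circ b$. If $x=x'$, then $y\neq y'$, and we use $a,b,b'\in A$ with $a\circ b\ne a\circ b'$.

So (7) has probability at least $\kappa^{-4}$, and these events are independent for distinct $j$. By Chernoff's inequality, (7) holds for at least $\gamma n/(2\kappa^4)>2\varepsilon n$ columns, except with probability at most $\exp(-\gamma n/(8\kappa^4))$. There are at most $n^4$ choices of the two pairs. So some $f$ has this property for all of them.

Since $E$ is shattered, some admissible semigroup satisfies $F|_E=f$. For distinct pairs $(x,y)$ and $(x',y')$, there is a column $j$ satisfying (7) such that neither $x$ nor $x'$ spoils $L_j$. By (5), $xy\ne x'y'$. The semigroup therefore has at least $|X_1||X_2|>n$ elements, a contradiction. ∎

Apply Lemma 8, with $N=n^2$, to each wild $A\subseteq\Sigma_t$ with $t\le K$. There are at most $K2^\kappa$ such sets $A$. Let $\Phi_A$ be the resulting families. For an admissible semigroup, specify the following additional data.

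1. For each such $A$, a map $\varphi_A\in\Phi_A$ that differs from $F$ everywhere. There are at most $2^{K2^\kappa h(\eta)n^2}$ choices in total.
2. The set of pairs $(x,j)\in R\times J$ such that $x$ spoils $L_j$. It has size at most $\varepsilon n^2$, so there are at most $2^{h(\varepsilon)n^2}$ choices.

For $(x,j)\in R\times J$, these data determine the set
$$T_{x,j}=\Sigma_{t_j}\setminus\{\varphi_A(x,j):A\subseteq\Sigma_{t_j}\text{ wild}\},$$
which contains $F(x,j)$. This set is tame: it omits an element of every wild $A\subseteq\Sigma_{t_j}$, so it equals none of them.

By (6) and Lemma 7, if $x$ does not spoil $L_j$, there are at most $2^{|L_j|-1}$ possibilities for $xC\cap L_j$. We thus save one bit for each of at least $r|J|-\varepsilon n^2$ pairs $(x,j)$. The number of possibilities for $(xC)_{x\in R}$ is at most
$$2^{\,rn-r|J|+\varepsilon n^2}\le2^{\,r(n-r)+n^2/K+\varepsilon n^2}.$$

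Let $D_n$ be the number of semigroup digraphs on $[n]$. Summing over records and additional data gives
$$\limsup_{n\to\infty}\frac{\log_2D_n}{n^2}\le\frac14+\frac1K+K2^\kappa h(\eta)+\varepsilon+h(\varepsilon).$$
Let $\varepsilon\to0$, then $\delta\to0$, and then $K\to\infty$. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Suppose that $A\cup C_\ell=\underline{\mathrm{Cay}}(M,C)$ for a monoid $M$ with identity $e$. In this section, neighbours refer to this graph, and loops of $\mathrm{Cay}(M,C)$ are ignored.

**Case 1: $e$ lies on the cycle.** Every element of $C\setminus\{e\}$ is a neighbour of $e$. So every vertex has at most two out-neighbours.

Suppose that a vertex $y$ of degree at least $3$ has two out-neighbours $yc_1$ and $yc_2$, where $c_1,c_2\in C$. A third neighbour $x$ must then satisfy $xc=y$ for some $c\in C$. The map $\lambda_x$ sends $e,c,cc_1,cc_2$ to the four distinct vertices $x,y,yc_1,yc_2$. Hence $c$ has three distinct neighbours $e,cc_1,cc_2$. This is impossible, because $c$ lies on the cycle.

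So every vertex of degree at least $3$ has at most one out-neighbour. These vertices therefore induce a subgraph with at most as many edges as vertices, contrary to the hypothesis on $A$.

**Case 2: $e$ lies in $A$.** Let $v$ be a universal vertex of $A$, and let $x$ lie on the cycle. Every product of elements of $C$ is reachable from $e$, so it lies in $A$. Hence every vertex reachable from $x$ lies in $xA$. The set $xA$ contains $x$ and is contained in the closed neighbourhood of $xv$. So at most three vertices are reachable from $x$, counting $x$ itself.

Consider an initial strong component of the digraph on the cycle. It is a path with at most three vertices. As $\ell\ge5$, it has two distinct outside neighbours, and both are reachable from it. So it consists of a single source. The two neighbours of this source are sinks, since otherwise a fourth vertex would be reachable.

Every vertex of the cycle is reachable from an initial component, so it is a source or a sink. Each edge therefore joins a source to a sink. This makes the cycle bipartite, contradicting that $\ell$ is odd. ∎
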